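\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\title[Uniform bounds for the planar Lane--Emden system]{Uniform bounds for the planar Lane--Emden system via circular means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\D{\Delta}
\def\O{\Omega}
\def\d{\delta}
\def\l{\lambda}
\def\de{\partial}
\def\k{\kappa}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Kamburov and Sirakov that positive solutions of the Lane--Emden system in a smooth bounded planar domain are uniformly bounded when the exponents are comparable. The proof rests on the concavity of circular means in the logarithm of the radius. It applies to non-comparable exponents as well, and yields the logarithmic bound conjectured by those authors.
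\end{abstract}

\maketitle

\section{Introduction}

Let $\O\subset\R^2$ be a bounded domain of class $C^2$. This note concerns the size of classical solutions $u,v\in C^2(\O)\cap C(\overline\O)$ of the Lane--Emden system
\begin{equation}\label{LEsys}
\begin{cases}
-\D u = v^p, \quad u>0 & \text{in}\quad \O,\\
-\D v = u^q, \quad v>0 & \text{in}\quad \O,\\
u=v=0 & \text{on}\quad \de\O,
\end{cases}
\end{equation}
in the superlinear range $p,q\ge1$, $pq>1$.

For fixed exponents, a priori bounds for \eqref{LEsys} are classical, see \cite[Section 31]{QS}. A special feature of the plane is that such bounds can persist as the exponents tend to infinity. Kamburov and Sirakov proved this first for the scalar equation \cite{KS1}, and then for the system \cite[Theorem 1.1]{KS2}: if $pq$ stays away from $1$, then $u$ is uniformly bounded whenever $p/q$ is bounded, and $v$ whenever $q/p$ is. In star-shaped domains and for comparable exponents, their theorem implies the energy bound assumed in the asymptotic analysis of Chen, Li and Zou \cite{CLZ}. Dai and Wu \cite{DW} extended the theorem and its proof to systems of order $n$ in dimension~$n$.

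Some relation between the exponents is needed, since for $p=1$ in a disk the maximum of $v$ is of order $\log q$, by \cite[Theorem 1.2]{KS2}. It was conjectured in \cite{KS2} that both components are always bounded by a multiple of $\log(pq)$. Recently Guo and Pu \cite[Proposition 2.2]{GP} showed that $u\le C$ and $v\le C(1+(\log q)/p)$ for $q\ge p\ge2$, under the additional assumption that $p\int_\O\nabla u\cdot\nabla v$ is bounded.

Our purpose is to give a simpler proof of the Kamburov--Sirakov theorem. The argument never uses that the exponents are comparable, so we state the result in the stronger form in which it comes out.

\begin{theorem}\label{main}
Let $\O\subset\R^2$ be a bounded domain of class $C^2$, let $\k>0$, and assume
\begin{equation}\label{expo}
p\ge1,\qquad q\ge1,\qquad pq-1\ge\k.
\end{equation}
Every classical solution of \eqref{LEsys} satisfies
\begin{equation}\label{bound}
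\|u\|_{L^\infty(\O)}\le C\Big(1+\frac{\log p}{q}\Big),\qquad
\|v\|_{L^\infty(\O)}\le C\Big(1+\frac{\log q}{p}\Big),
\end{equation}
where $C$ depends only on $\k$ and $\O$. Consequently, for any $K\ge1$,
\begin{equation}\label{KSbound}
\begin{aligned}
\|u\|_{L^\infty(\O)}&\le C(2+\log K)\quad\text{if } p\le Kq,\\
\|v\|_{L^\infty(\O)}&\le C(2+\log K)\quad\text{if } q\le Kp.
\end{aligned}
\end{equation}
\end{theorem}

The assertion \eqref{KSbound} is the full statement of \cite[Theorem 1.1]{KS2}, with an explicit dependence on~$K$. Since $\log(pq)\ge\log(1+\k)$, the estimate \eqref{bound} also proves the conjecture just mentioned, and it removes the energy assumption from the bound of Guo and Pu. In the disk the estimate for $v$ is known to be matched by a lower bound of the same order, both for $p=1$ \cite[Theorem 1.2]{KS2} and for $q\ge p\ge2$ \cite[Proposition C.3]{GP}.
\medskip

The proof in \cite{KS2} first bounds $u^q$ and $v^p$ in $L^1(\O)$, using moving planes and the first eigenfunction. It then compares the two maxima, applies the inhomogeneous Harnack inequality on two suitably scaled balls, and inserts the outcome into both the $L^1$-bounds and Green's representation formula. We keep the plan of deriving two mirror inequalities between the maxima, and the classical fact that the maxima are attained away from $\de\O$. The $L^1$-bounds, the comparison lemma, the Harnack inequality and the Green function are all replaced by one observation about a function of one variable.

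Let $U(t)$ be the mean of $u$ over a circle with fixed center and radius proportional to $e^{-t}$. Jensen's inequality gives $U(t)\le e^{Ct/q}$. This is the familiar estimate for spherical means from the work of Mitidieri \cite{Mit} and Serrin and Zou \cite{SZ} on Liouville theorems, and it is poor for $t\gg q$. However, in the plane $U$ is a positive \emph{concave} function of $t$, as is well known for any positive superharmonic function. So $U$, being bounded at $t=2q$, grows at most linearly from there on, and the estimate improves itself to $U(t)\le1+Ct/q$. This controls each maximum by the \emph{logarithm} of the other, and it only remains to absorb the logarithm. A similar absorption ends the proof of \cite[Proposition 2.2]{GP}.

In the next section we first recall why the maxima stay away from the boundary, and then prove Theorem \ref{main}.

\section{Proofs}

\subsection{Preliminaries}
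We write $B_r(x)$ for the open disk of center $x$ and radius $r$, $B_r=B_r(0)$, and $\nu$ for the outer unit normal to $\de\O$. Since $\O$ is bounded and of class $C^2$, there is $R\in(0,1]$ such that, for each $y\in\de\O$, the disk $B_R(y-R\nu(y))$ is contained in $\O$ and the disk $B_R(y+R\nu(y))$ is disjoint from $\O$. We fix $\d:=R/8$.

The only use of the boundary condition is the following fact, which for a single equation in the plane goes back to Gidas, Ni and Nirenberg \cite{GNN}, see also \cite{DLN}.

\begin{prop}\label{prop:max}
Let $(u,v)$ solve \eqref{LEsys} with $p,q\ge1$. If $u$ or $v$ attains its maximum over $\overline\O$ at $x_0$, then $B_\d(x_0)\subset\O$.
\end{prop}

In \cite{KS2} this is taken from the literature. To keep the note self-contained we include a proof, which is the method of Berestycki and Nirenberg \cite{BN} with lines replaced by circles centered outside $\O$ (for such spheres see, for instance, \cite{DQ}). It uses the Alexandrov--Bakelman--Pucci inequality \cite[Theorem 9.1]{GT} in the following form: if $D\subset B_1$ is open, $F\ge0$ is a constant and $w\in C^2(D)\cap C(\overline D)$, then, with an absolute constant $C_0$,
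\begin{equation}\label{ABP}
-\D w\le F\ \text{ in } D,\quad w\le0\ \text{ on }\de D\qquad\Longrightarrow\qquad w\le C_0F|D|^{1/2}\ \text{ in } D.
\end{equation}

\begin{proof}
Fix $\xi\in\de\O$ and place the origin at $\xi+\d\nu(\xi)$. Then $|x|>\d$ in $\O$ and $B_\d(\xi)\subset B_{2\d}$. It suffices to show that neither maximum is attained in $\O\cap B_{2\d}$.

If $y\in\de\O\cap B_{4\d}$, the disks $B_R(y-R\nu(y))$ and $B_\d$ are disjoint. Squaring the inequality $|y-R\nu(y)|\ge R+\d$ gives $2R\,y\cdot\nu(y)\le|y|^2-17\d^2<0$. Thus a ray from the origin cannot leave $\O$ inside $B_{4\d}$. It follows that for $\l\in[\d,2\d]$ the inversion $x^\l:=\l^2x/|x|^2$ maps $\Sigma_\l:=\O\cap B_\l$ into $\O$. The functions
\[
w_\l(x):=u(x)-u(x^\l),\qquad z_\l(x):=v(x)-v(x^\l)
\]
are nonpositive on $\de\Sigma_\l$. In $\Sigma_\l$ we have $-\D w_\l=v^p(x)-(\l/|x|)^4v^p(x^\l)<v^p(x)-v^p(x^\l)$, and likewise for $z_\l$. Hence
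\begin{equation}\label{wz}
-\D w_\l<Lz_\l^+,\qquad -\D z_\l<Lw_\l^+\qquad\text{in }\Sigma_\l,
\end{equation}
where $L:=p\|v\|_\infty^{p-1}+q\|u\|_\infty^{q-1}$. Let $D_\l:=\{x\in\Sigma_\l:\max(w_\l,z_\l)>0\}$. If this set is not empty and $m>0$ is the supremum of $\max(w_\l,z_\l)$ on it, then \eqref{ABP}, applied to $w_\l$ and $z_\l$ in $D_\l$, gives $m\le C_0Lm|D_\l|^{1/2}$. Therefore
\begin{equation}\label{gap}
\text{either}\quad D_\l=\emptyset\quad\text{or}\quad|D_\l|\ge(C_0L)^{-2}.
\end{equation}

The set $\Lambda:=\{\l\in[\d,2\d]:D_\l=\emptyset\}$ contains $\d$, and is closed by continuity. If $\l\in\Lambda$, then $w_\l$ and $z_\l$ are nonpositive and, by \eqref{wz}, have positive Laplacians, so they are strictly negative in $\Sigma_\l$. Each $x\in\O$ with $|x|\ne\l$ thus lies outside $D_\mu$ for all $\mu$ close enough to $\l$. By dominated convergence $|D_\mu|\to0$ as $\mu\to\l$, and \eqref{gap} shows that $\Lambda$ is also open in $[\d,2\d]$. Hence $2\d\in\Lambda$, so that $u(x)<u(x^{2\d})$ and $v(x)<v(x^{2\d})$ for all $x\in\O\cap B_{2\d}$.
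\end{proof}

\subsection{Proof of Theorem \ref{main}}
Set
\[
M:=\max\{1,\|u\|_{L^\infty(\O)}\},\qquad N:=\max\{1,\|v\|_{L^\infty(\O)}\},\qquad A:=(e/\d)^{8(1+1/\k)}>1.
\]
We now place the origin at a maximum point of $u$, so that $B_\d\subset\O$ by Proposition \ref{prop:max}. For $t>0$ let $U(t)$ and $V(t)$ be the mean values of $u$ and $v$ over the circle $\de B_r$, where $r=\d e^{-t}$.
\medskip

\noindent\emph{Step 1. The means are increasing, and}
\begin{equation}\label{concave}
tU'(t)\le U(t),\qquad tV'(t)\le V(t)\qquad\text{for } t>0.
\end{equation}

By the divergence theorem,
\begin{equation}\label{flux}
U'(t)=-\frac1{2\pi}\int_{B_r}\D u\,dx=\frac1{2\pi}\int_{B_r}v^p\,dx.
\end{equation}
The right-hand side is positive and decreases as $t$ grows. Since $U>0$, we get $U(t)\ge\int_0^tU'(s)\,ds\ge tU'(t)$. The same argument applies to $V$.
\medskip

\noindent\emph{Step 2. The mean of $u$ grows at most linearly, with slope of order $1/q$:}
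\begin{equation}\label{linear}
U(t)\le1+\frac{At}{2q}\qquad\text{for } t\ge2.
\end{equation}

As $V$ is increasing, the average of $v$ over the disk $B_r$ is at least $V(t)$. So \eqref{flux} and Jensen's inequality give $U'\ge\frac12r^2V^p$, and similarly $V'\ge\frac12r^2U^q$. For $t\ge2$ we deduce from \eqref{concave} that
\[
U\ge r^2V^p,\qquad V\ge r^2U^q,\qquad\text{whence}\qquad U^{pq-1}\le r^{-2(p+1)}.
\]
By \eqref{expo} and the definition of $r$,
\[
\frac{2(p+1)}{pq-1}\le\frac4q\cdot\frac{pq}{pq-1}\le\frac4q\Big(1+\frac1\k\Big),\qquad
0<\log\frac1r\le t\log\frac e\d.
\]
Therefore
\begin{equation}\label{exponential}
U(t)\le A^{t/(2q)}\qquad\text{for } t\ge2.
\end{equation}
Put $\theta:=t/(2q)$. If $\theta\le1$, then $U(t)\le A^\theta\le1+A\theta$, by the convexity of $\theta\mapsto A^\theta$. If $\theta\ge1$, we use that $U(t)/t$ is nonincreasing, by \eqref{concave}, and apply \eqref{exponential} at the point $2q\ge2$. This gives $U(t)\le\theta\,U(2q)\le A\theta$. In both cases \eqref{linear} holds.
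\medskip

\noindent\emph{Step 3. Each maximum is controlled by the logarithm of the other:}
\begin{align}
q(M-1)&\le A\,(2+\log q+p\log N),\label{MN}\\
p(N-1)&\le A\,(2+\log p+q\log M).\label{NM}
\end{align}

To prove \eqref{MN} we may assume $M>1$, so that $M=u(0)=\lim_{s\to\infty}U(s)$. From \eqref{flux} we have $U'(s)\le\frac12N^pe^{-2s}$. Together with \eqref{linear}, this gives for all $t\ge2$
\[
q(M-1)=q\big(U(t)-1\big)+q\int_t^\infty U'(s)\,ds\le\frac{At}{2}+qN^pe^{-2t}.
\]
Choose $t=2+\log(qN^p)$. The last term is then at most $1\le At/2$, and \eqref{MN} follows. The hypotheses and the constant $A$ are unchanged if we swap $u$ with $v$ and $p$ with $q$, so \eqref{NM} holds too.
\medskip

\noindent\emph{Step 4. Conclusion.} Since $\log N\le N-1$, we can insert \eqref{NM} into \eqref{MN}:
\[
q(M-1)\le A(2+\log q)+A^2(2+\log p+q\log M).
\]
Dividing by $q$ and using $2+\log q\le2q$, we find
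\[
M\le5A^2+A^2\,\frac{\log p}{q}+A^2\log M.
\]
Finally $A^2\log M\le A^2\sqrt M\le\frac12(M+A^4)$, so
\[
M\le11A^4\Big(1+\frac{\log p}{q}\Big).
\]
This is the first estimate in \eqref{bound}, with $C=11A^4$. If $p\le Kq$, then
\[
\frac{\log p}{q}\le\frac{\log K+\log q}{q}\le\log K+1,
\]
which gives the first estimate in \eqref{KSbound}. The estimates for $v$ follow by symmetry. \qed

\end{document}
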